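\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\let\emptyset\varnothing
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{{\rm La}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}

\title{On the size of set families with no copy of a Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\La(n,Q_d)$ be the largest size of a family of subsets of $[n]$ that does not contain the $d$-dimensional Boolean lattice $Q_d$ as a weak subposet.
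A conjecture of Bukh and of Griggs and Lu predicted that $\La(n,Q_d)/\binom{n}{\lfloor n/2\rfloor}$ tends to $d$.
Ellis, Ivan and Leader disproved it with a family lying in $d+1$ layers, while the general upper bound for this ratio has order $d^2$.
We show that the true order is neither linear nor quadratic: for large $n$, the ratio is at least $\frac12d\log_2d-O(d)$ and at most $O(d^2\sqrt{\log\log d/\log d})$.
The upper bound holds for the Lubell mass as well.
Hence the weak Ramsey number of $Q_d$ is $o(d^2)$.
This improves the bound $0.96d^2$ of Axenovich and Winter and proves the version for weak copies of a conjecture of Lu and Thompson.
\end{abstract}

\section{Introduction}

The {\it Boolean lattice} $Q_d$ is the family $2^{[d]}$ of all subsets of $[d]=\{1,\ldots,d\}$, ordered by inclusion.
A {\it copy}, or {\it weak copy}, of a poset $P$ in a family $\cF\subseteq2^{[n]}$ is an injection $\phi:P\to\cF$ such that $x\leq y$ implies $\phi(x)\subseteq\phi(y)$.
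The copy is {\it induced} if the converse implication holds too.
A family with no weak copy of $P$ is {\it $P$-free}, and $\La(n,P)$ is the largest size of a $P$-free family in $2^{[n]}$. Let
\[
\pi^-(P)=\liminf_{n\to\infty}\La(n,P)\Big/\binom{n}{\lfloor n/2\rfloor},
\]
and let $\pi^+(P)$ be the corresponding upper limit.
The $i$th {\it layer} of $2^{[n]}$ consists of the sets of size $i$.
If $e(P)$ is the largest $k$ such that any $k$ consecutive layers of any Boolean lattice are $P$-free, then $\pi^-(P)\geq e(P)$. Note that $e(Q_d)=d$.

The {\it Lubell mass} of $\cF\subseteq 2^{[n]}$ is $\lambda(\cF)=\sum_{A\in\cF}\binom{n}{|A|}^{-1}$.
The {\it weak Ramsey number} $R^{\rm w}(Q_d,Q_d)$ is the least $N$ for which every colouring of $2^{[N]}$ in two colours has a monochromatic copy of $Q_d$. The number $R(Q_d,Q_d)$ is defined in the same way with induced copies.

\paragraph{Related work.}
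Bukh~\cite{Bukh} and Griggs and Lu~\cite{GL} conjectured that $\pi^+(P)=e(P)$ for every $P$.
Ellis, Ivan and Leader~\cite{EIL} disproved this for $Q_d$, $d\geq4$, using linearly independent sets of vectors over a finite field.
Tompkins~\cite{T} disproved it for $Q_2$.
Further counterexamples are $Q_3$, due to Patk\'os, and a poset of height two, due to Gerbner and Patk\'os; see the accounts in \cite{ALS,T}.
The $Q_d$-free families in \cite{EIL,T} lie in $d+1$ consecutive layers, a setting studied further by Ai, Liu and Song~\cite{ALS}, so they cannot give a bound above $d+1$.
We are not aware of any earlier lower bound that is superlinear in $d$.
In the other direction, Gr\'osz, Methuku and Tompkins~\cite{GMT1} proved that
\begin{equation}\label{eq:gmt}
\pi^+(P)=O\big(h\log(|P|/h+2)\big)
\end{equation}
for every poset $P$ whose longest chain has $h$ elements. This gives $\pi^+(Q_d)=O(d^2)$.

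The known Ramsey bounds are quadratic too.
Axenovich and Walzer~\cite{AWa} showed that $R(Q_d,Q_d)\leq d^2+2d$, and Lu and Thompson~\cite{LT} conjectured that $R(Q_d,Q_d)=o(d^2)$.
Gajdzica, Hodor and Micek~\cite{GHM} recently obtained a lower bound of order $(d/\log d)^{3/2}$ for this number.
The weak Ramsey number, studied by Cox and Stolee~\cite{CS}, is at most the induced one, but even there the conjectured estimate was open. The best upper bound was $R^{\rm w}(Q_d,Q_d)\leq0.96d^2$ for large $d$, by Axenovich and Winter~\cite{AWi}.
These results leave two questions.

\emph{Is the prediction of Bukh, Griggs and Lu for Boolean lattices correct up to a constant factor? Are the quadratic upper bounds for weak copies of the right order?}

We show that both answers are negative.

\paragraph{Our construction.}
The starting point is an idea of Axenovich and Peji\'c~\cite{AP}.
They consider $1$-subdivisions whose {\it poles}, that is, original vertices, have a common neighbour in every embedding into a hypercube.
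After the vectors of this common core are factored out, the construction of \cite{EIL} gives a proper colouring of the poles with few colours.

In a copy $\phi$ of $Q_d$, the sets $\phi(S\cup\{x\})$ and $\phi(S\cup\{x,x'\})$ form a $1$-subdivision of a complete graph, and $\phi(S)$ is a common core of its poles.
The poles need not be adjacent to the core, but we shall see that the colouring argument still works throughout a band of about $\log_2d$ layers.
Keeping only the independent sets in the band then forces a chain of the copy to leave the band within two steps.
Our family consists of $\lfloor d/2\rfloor$ such bands.

For the upper bound, we use random maps in which the role of each ground element changes slowly with $S$.
For such maps, the $d!$ maximal chains of $Q_d$ behave like only $e^{O(d\log\log d)}$ different ones.
This is few enough for an isoperimetric inequality to handle all of them.

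\begin{theorem}\label{main}
There is a constant $C$ such that, for all sufficiently large $d$,
\[
\tfrac12\,d\log_2d-Cd\ \leq\ \pi^-(Q_d)\ \leq\ \pi^+(Q_d)\ \leq\ Cd^2\sqrt{\frac{\log\log d}{\log d}}.
\]
Moreover, for every $n$, the last expression is an upper bound on the Lubell mass of every $Q_d$-free family in $2^{[n]}$. In particular,
\[
R^{\rm w}(Q_d,Q_d)=O\left(d^2\sqrt{\frac{\log\log d}{\log d}}\right).
\]
\end{theorem}

\paragraph{Notation and definitions.}
Logarithms without a subscript are natural.
For $A\subseteq B$, the {\it interval} $[A,B]=\{Z:A\subseteq Z\subseteq B\}$ has {\it dimension} $|B\setminus A|$, and the elements of $B\setminus A$ are {\it free} in it.
We identify an interval of dimension $m$ with $2^{[m]}$.
A sequence of intervals is {\it stacked} if every set in one of them is a proper subset of every set in the next.
For $\cF\subseteq2^{[m]}$, we write $\mu_u(\cF)=\sum_{A\in\cF}u^{|A|}(1-u)^{m-|A|}$.
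If a vector $a_y$ is assigned to each $y\in[n]$, a set $A\subseteq[n]$ is {\it independent} if the indexed family $(a_y)_{y\in A}$ is linearly independent.
Finally, $\Phi$ is the standard normal distribution function.

\section{Preliminary results}

Let $\Omega$ be a finite probability space and let $f:\Omega^m\to\{0,1\}$.
The {\it influence} of a coordinate $y$ is the probability that, after all other coordinates are chosen at random, $f$ is not constant as a function of coordinate $y$.
We need the following form of the theorem of Kahn, Kalai and Linial~\cite{KKL} and Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL}; see Friedgut and Kalai~\cite[Section~3]{FK}.

\begin{lemma}[\cite{BKKKL,FK}]\label{lemma: kkl}
There is an absolute constant $c_0>0$ such that, if $f:\Omega^m\to\{0,1\}$ has mean $p$ and all its influences are at most $\gamma$, then their sum is at least $c_0\,p(1-p)\log(1/\gamma)$.
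\end{lemma}

The next lemma is our version of the colouring argument in \cite{AP}.
Colouring by sums of vectors is the device behind the Hamming bound for codes, and it also appears in \cite{EIL}.

\begin{lemma}\label{lemma: poles}
Let $a_y\in\mathbb F_2^\ell$ for $y\in[n]$, and let $A\subseteq[n]$ with $|A|\geq\ell-s$.
Let $A_1,\ldots,A_r$, where $r\geq2$, be distinct proper supersets of $A$ such that $A_i\cup A_j$ is independent for all $i\neq j$. Then $r<2^s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: poles}]
Let $V$ be the span of $\{a_y:y\in A\}$. As $A$ is independent, $\mathbb F_2^\ell/V$ has at most $2^s$ elements.
Colour $i$ by the image of $\sum_{y\in A_i\setminus A}a_y$ in this quotient.
The colour is nonzero, since $A_i$ is independent and $A_i\neq A$.
If $i\neq j$ had the same colour, then $\sum_{y\in A_i\triangle A_j}a_y\in V$.
The set $A_i\triangle A_j$ is nonempty and disjoint from $A$, so $A_i\cup A_j$ would be dependent.
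Thus the $r$ colours are distinct and nonzero.
\end{proof}

For $g\in\mathbb R^d$ and $S\subseteq[d]$, let
\[
\xi_g(S)=\frac1{\sqrt d}\Big(\sum_{i\in S}g_i-\sum_{i\notin S}g_i\Big)
\qquad\text{and}\qquad G_g(S)=\Phi(\xi_g(S)).
\]
We shall encode $S$ by comparing such numbers with thresholds, as in hashing by random hyperplanes~\cite{Cha}.

\begin{lemma}\label{lemma: gauss}
There is an absolute constant $\kappa\in(0,1]$ with the following property.
Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and let $S,S'\subseteq[d]$ with $|S\triangle S'|=\rho d>0$.
Then $G_g(S)$ is uniform on $[0,1]$, and
\begin{enumerate}[(a)]
\item $\Pr(|G_g(S)-G_g(S')|>s)\leq2\exp(-s^2/(8\rho))$ for every $s>0$;
\item $\Pr(G_g(S)<u<G_g(S'))\geq\kappa\sqrt\rho$ for every $u\in[1/3,2/3]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: gauss}]
The pair $(\xi_g(S),\xi_g(S'))$ has the distribution of
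\[
(\sqrt{1-\rho}\,\alpha-\sqrt\rho\,\beta,\ \sqrt{1-\rho}\,\alpha+\sqrt\rho\,\beta),
\]
where $\alpha$ and $\beta$ are independent standard normal variables.
This gives uniformity, and also (a), since $\Phi$ is $1$-Lipschitz.
Let $a=\Phi^{-1}(u)$, so $|a|<1/2$.
The event in (b) corresponds to $|a-\sqrt{1-\rho}\,\alpha|<\sqrt\rho\,\beta$.
If $\rho\geq1/2$, it occurs whenever $\beta>3$ and $|\alpha|<1$.
If $\rho<1/2$, it occurs whenever $\beta>1$ and $|a-\sqrt{1-\rho}\,\alpha|<\sqrt\rho$.
The values of $\alpha$ satisfying the last condition form a subinterval of $[-2,2]$ of length at least $2\sqrt\rho$.
In both cases, (b) follows.
\end{proof}

We now fix the parameters for the upper bound. Let $c=c_0/2000$ and $\eps=\sqrt{c/5}$, let $d$ be sufficiently large, and put
\[
m=\lceil 8d/\kappa\rceil,\qquad
t=\left\lfloor\eps\sqrt{\frac{\log d}{\log\log d}}\right\rfloor,\qquad
\tau=\frac1{40t},\qquad M=2^{\tau m/2}.
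\]
For $j\in[t]$, let $u_j=1/3+j/(3t)$.
The {\it weight} of a family $\cF\subseteq2^{[m]}$ is $\frac1t\sum_{j\in[t]}\mu_{u_j}(\cF)$.

A {\it core} is a pair $(K,z)$ with $K\subseteq[m]$ and $z\in[0,1]^K$.
Given a core, a vector $G\in[0,1]^{[m]\setminus K}$, an index $j\in[t]$ and $x\in[0,3\tau]$, the {\it window} $W_j(G,x)$ is the interval of all $Z\subseteq[m]$ such that
\begin{itemize}
\item for $y\in K$, we have $y\in Z$ exactly when $z_y<u_j$;
\item for $y\notin K$, we have $y\in Z$ if $G_y<u_j-x$, and $y\notin Z$ if $G_y>u_j+x$.
\end{itemize}
Thus the free elements of the window are those $y\notin K$ with $|G_y-u_j|\leq x$.

The next proof has the same two steps as the proof of the common neighbour property in \cite{AP}. An extremal choice makes the effect of every single coordinate small, and then an isoperimetric inequality is applied.
Fixing influential coordinates and integrating Lemma~\ref{lemma: kkl} are standard techniques in the study of sharp thresholds, see \cite{FK,KKL}.

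\begin{lemma}\label{lemma: core}
Let $\cF\subseteq2^{[m]}$ have weight $\delta$.
There are a core $(K,z)$ with $|K|\leq m/2$ and a set $J\subseteq[t]$ with $|J|\geq\delta t-2$ such that, for every $j\in J$ and a uniformly random $G\in[0,1]^{[m]\setminus K}$,
\[
\Pr\big(|W_j(G,2\tau)\cap\cF|<M\big)\leq d^{-c/t}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: core}]
For a given core, let $p_j(x)=\Pr(W_j(G,x)\cap\cF=\emptyset)$. This is a nonincreasing polynomial function of $x$.
Choose a core maximising
\[
\Psi=\sum_{j\in[t]}(1-p_j(0))+\sum_{j\in[t]}\int_0^\tau p_j(x)\,dx-\frac{|K|}{\sqrt m}.
\]
This is possible, since $\Psi$ takes finitely many values.
The empty core gives $\Psi\geq\delta t$, and the second sum is always at most $t\tau\leq1$.
Hence $|K|\leq(t+1)\sqrt m\leq m/2$ and $\sum_j(1-p_j(0))\geq\delta t-1$.
It follows that $J=\{j:1-p_j(0)\geq1/t\}$ has at least $\delta t-2$ elements.

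Fix $j\in J$ and write $p=p_j$ and $u=u_j$.
For $y\notin K$, let $F_1$ be the indicator that the window $W_j(G,x)$ misses $\cF$ when the condition on $y$ is replaced by $y\in Z$. Define $F_0$ similarly with $y\notin Z$.
These indicators do not depend on $G_y$, and they are nonincreasing in $x$.
Let $I_y(x)=\Pr(F_0\neq F_1)$. Conditioning on $G_y$, we get
\begin{equation}\label{eq:expand}
\begin{aligned}
p(x)&=(u-x)\,\E F_1+(1-u-x)\,\E F_0+2x\,\E[F_0F_1]\\
&=u\,\E F_1+(1-u)\,\E F_0-xI_y(x).
\end{aligned}
\end{equation}
Giving each coordinate its own parameter $x$ and applying the chain rule to \eqref{eq:expand} yields
\begin{equation}\label{eq:russo}
p'(x)=-\sum_{y\notin K}I_y(x).
\end{equation}

\begin{claim}\label{claim: average}
For each $y\notin K$, we have $\int_0^\tau xI_y(x)\,dx\leq m^{-1/2}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: average}]
Add $y$ to the core, with $z_y$ uniform on $[0,1]$.
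By \eqref{eq:expand}, the expected increase of $p(x)$ is $xI_y(x)$.
The same identity for each index $j'\in[t]$ shows that the expected change of $p_{j'}(x)$ is nonnegative, and is zero at $x=0$.
So the expected change of $\Psi$ is at least $\int_0^\tau xI_y(x)\,dx-m^{-1/2}$.
By maximality, this is not positive.
\end{proof}

\begin{claim}\label{claim: pointwise}
There is a subset of $[\tau/2,\tau]$ of measure at least $\tau/4$ on which $I_y(x)\leq5m^{-1/8}$ for all $y\notin K$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: pointwise}]
Let $x\leq x'\leq\tau$, and let $q_0$ and $q_1$ be the probabilities that $F_0$ and $F_1$, respectively, change when $x$ is replaced by $x'$ with the same $G$.
Then $I_y(x)-I_y(x')\leq q_0+q_1$ and
$p(x)-p(x')\geq(u-x')q_1+(1-u-x')q_0\geq(q_0+q_1)/4$. Therefore
\begin{equation}\label{eq:persist}
I_y(x')\geq I_y(x)-4(p(x)-p(x')).
\end{equation}
Let $h=m^{-1/4}$, and consider the set of $x\in[\tau/2,\tau-h]$ with $p(x)-p(x+h)\leq m^{-1/8}$.
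The integral of $p(x)-p(x+h)$ over $[\tau/2,\tau-h]$ is at most $h$, so this set has measure at least $\tau/2-h-m^{-1/8}\geq\tau/4$.
Suppose that $I_y(x)>5m^{-1/8}$ for some $x$ in it.
By \eqref{eq:persist}, $I_y>m^{-1/8}$ on $[x,x+h]$.
Then the integral in Claim~\ref{claim: average} is at least $\tau m^{-3/8}/2>m^{-1/2}$, a contradiction.
\end{proof}

\begin{claim}\label{claim: miss}
$p(\tau)\leq t\,m^{-c_0\tau/40}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: miss}]
We may assume that $p(\tau)>0$, so that $0<p\leq1-1/t$ on $[0,\tau]$.
Each $y\notin K$ is absent, present or free in $W_j(G,x)$, and these states are independent and identically distributed.
As a function of the state of $y$, the indicator that the window misses $\cF$ takes the values $F_0$, $F_1$ and $F_0F_1$. So the influence of $y$ is $I_y(x)$.
By \eqref{eq:russo} and Lemma~\ref{lemma: kkl}, the nonincreasing function $\log(p/(1-p))$ has derivative at most $-(c_0/10)\log m$ on the set from Claim~\ref{claim: pointwise}.
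Its value at $0$ is at most $\log t$, so its value at $\tau$ is at most $\log t-(c_0\tau/40)\log m$.
\end{proof}

It remains to pass from one member of $\cF$ to many.
Let $D=\{y\notin K:\tau<|G_y-u|\leq2\tau\}$.
Its size is binomial with mean at least $\tau m$, so $\Pr(|D|<2\tau m/3)\leq e^{-\tau m/18}$ by Chernoff's inequality.
Condition on $D$ and on $W_j(G,2\tau)$.
Then $W_j(G,\tau)$ is uniformly distributed among the $2^{|D|}$ disjoint subintervals of $W_j(G,2\tau)$ obtained by prescribing $Z\cap D$.
If $|D|\geq2\tau m/3$ and $|W_j(G,2\tau)\cap\cF|<M$, then at least half of these subintervals miss $\cF$. Hence
\[
\Pr\big(|W_j(G,2\tau)\cap\cF|<M\big)\leq2p(\tau)+e^{-\tau m/18}\leq d^{-c/t}.
\]
The last step uses Claim~\ref{claim: miss}, $c_0\tau/40=c_0/(1600t)$ and $t\log t=o(\log d)$.
\end{proof}

In the following proposition, the greedy embedding and the chain extracted from its failure follow the argument of Gr\'osz, Methuku and Tompkins~\cite{GMT2} for poset Ramsey numbers.

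\begin{proposition}\label{prop: embed}
Let $\cB_1,\ldots,\cB_b$ be stacked intervals of dimension $m$, and let $\cF$ be a family such that $\cF\cap\cB_i$ has weight $\delta_i$.
If $\sum_i(\delta_it-2)\geq4(d+1)$, then $\cF$ contains a copy of $Q_d$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop: embed}]
\setcounter{claim}{0}
Apply Lemma~\ref{lemma: core} in each $\cB_i$ to obtain a core $(K_i,z_i)$ and a set $J_i$.
Let $L=4(d+1)$. Take $L$ pairs $(i,j)$ with $j\in J_i$ and number them $1,\ldots,L$ in lexicographic order.
We call these pairs {\it times}, and say that $(i,j)$ {\it belongs} to $\cB_i$.
Discarding the intervals to which no time belongs, we may assume that $b\leq L$.

For each $i$ and each $y\in[m]\setminus K_i$, choose an independent standard Gaussian vector $g(i,y)\in\mathbb R^d$.
For $S\subseteq[d]$, let $G^i(S)$ be the vector with entries $G^i_y(S)=G_{g(i,y)}(S)$. It is uniform on $[0,1]^{[m]\setminus K_i}$.
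For a time $T=(i,j)$, define
\[
U(S,T)=W_j(G^i(S),3\tau)\subseteq\cB_i.
\]
Call $(S,T)$ {\it crowded} if $U(S,T)$ meets $U(S',T')$ for at least $M$ pairs $(S',T')$.
Call it {\it good} if it is not crowded and $|U(S,T)\cap\cF|\geq M$, and {\it bad} otherwise.
The intervals are disjoint, so these events depend only on the vectors chosen for $\cB_i$.

\begin{claim}\label{claim: crowded}
Each pair $(S,T)$ is crowded with probability at most $2^{-\tau m/4}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: crowded}]
Let $T=(i,j)$, $T'=(i,j')$ and $\rho_0=(24\tau/\kappa)^2$, and consider $S'$ with $|S\triangle S'|=\rho d\geq\rho_0d$.
Suppose first that $j'\leq j$.
If $G^i_y(S)<u_j<G^i_y(S')$ and $y$ is free in neither window, then $y$ lies in every set of $U(S,T)$ and in no set of $U(S',T')$. So the windows are disjoint.
If $j'>j$, the event $G^i_y(S')<u_j<G^i_y(S)$ serves the same purpose.
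By Lemma~\ref{lemma: gauss}(b), each $y\notin K_i$ separates the windows with probability at least $\kappa\sqrt\rho-12\tau\geq\kappa\sqrt\rho/2$, independently of the others.
Thus the windows meet with probability at most $\exp(-\kappa\sqrt\rho\,m/4)\leq\exp(-2\sqrt\rho\,d)$.

The number of sets $S'$ at distance $\rho d$ from $S$ is at most $(e/\rho)^{\rho d}\leq\exp(2\sqrt\rho\,d)$.
The number at distance less than $\rho_0d$ is at most $(e/\rho_0)^{\rho_0d}$, which is $2^{o(\tau d)}$ because $\tau\to0$.
So the expected number of pairs $(S',T')$ whose window meets $U(S,T)$ is at most $t(d+2^{o(\tau d)})\leq2^{\tau m/4}$.
Markov's inequality finishes the proof.
\end{proof}

Let $k=\lceil d/t\rceil$.

\begin{claim}\label{claim: chains}
With probability $1-o(1)$, there are no bad pairs $(S_1,T_1),\ldots,(S_{2k},T_{2k})$ such that $S_1\subseteq\dots\subseteq S_{2k}$ and the times $T_1<\dots<T_{2k}$ belong to distinct intervals.
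\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: chains}]
Suppose that such pairs exist. Let $r=\lceil d/\log^3d\rceil$ and fix a maximal chain of $Q_d$ containing all the sets $S_a$.
Let $A_a$ be the largest subset of $S_a$ in this chain whose size is divisible by $r$.
The sequence $(A_a)$ is nondecreasing and has at most $\log^3d+1$ distinct terms, and $|S_a\setminus A_a|\leq d/\log^3d$.
For each $a$, with $T_a=(i,j)$, at least one of the following holds:
\begin{enumerate}[(i)]
\item $|W_j(G^i(A_a),2\tau)\cap\cF|<M$;
\item $\|G^i(S_a)-G^i(A_a)\|_\infty>\tau$, or $(S_a,T_a)$ is crowded.
\end{enumerate}
Indeed, if both fail, then $W_j(G^i(A_a),2\tau)\subseteq U(S_a,T_a)$ and the pair is good.
So one of the two alternatives holds for $k$ indices.
We take a union bound for each alternative, using the independence of events in distinct intervals.

Alternative (i) involves only the times and the sets $A_a$.
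There are at most $2^L$ choices for the $k$ times.
The $k$ sets are determined by the positions where the sequence grows and, for each element of $[d]$, the first distinct term containing it, if any.
The total number of choices is therefore at most $2^{L+k}(\log^3d+2)^d\leq\exp(4d\log\log d)$.
By Lemma~\ref{lemma: core}, each choice satisfies (i) at all $k$ indices with probability at most
\[
d^{-ck/t}\leq\exp(-cd\log d/t^2)\leq\exp(-5d\log\log d).
\]

For alternative (ii), the times and the two nondecreasing sequences of $k$ sets can be chosen in at most $2^L(k+1)^{2d}\leq\exp(3d\log d)$ ways.
By Lemma~\ref{lemma: gauss}(a) and Claim~\ref{claim: crowded}, a given index satisfies (ii) with probability at most
\[
2m\exp(-\tau^2\log^3d/8)+2^{-\tau m/4}\leq\exp(-\log^2d),
\]
since $\tau^2\log d\to\infty$.
So all $k$ indices do so with probability at most $\exp(-d\log^2d/t)$.
As $t=o(\log d)$, both union bounds tend to zero.
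\end{proof}

The Gaussian vectors have at most $Lmd$ entries in total, so with probability $1-o(1)$ all entries are at most $d^{1/4}$ in absolute value.
Fix an outcome for which this holds together with the conclusion of Claim~\ref{claim: chains}. Then
\begin{equation}\label{eq:lip}
\|G^i(S)-G^i(S')\|_\infty\leq2td^{-1/4}\leq\tau\qquad\text{whenever }|S\triangle S'|\leq t.
\end{equation}

\begin{claim}\label{claim: times}
There are times $T(S)$, $S\subseteq[d]$, such that every pair $(S,T(S))$ is good and $T(S)<T(S')$ whenever $S\subsetneq S'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: times}]
Going through the sets in order of size, let $T(S)$ be the first time that is good with $S$ and later than the times of all proper subsets of $S$.
Suppose that the procedure first fails at $S^*$, and put $T(S^*)=L+1$.
Starting from $S^*$, repeatedly pass to a proper subset with the latest time.
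This gives a chain $\emptyset=R_0\subsetneq\dots\subsetneq R_s=S^*$ with $s\leq d$.
Every time before $T(R_0)$ is bad with $R_0$, and every time strictly between $T(R_{a-1})$ and $T(R_a)$ is bad with $R_a$.
We obtain at least $L-(d+1)=3(d+1)$ bad pairs with distinct times, whose sets are nondecreasing in time.
At most $t$ times belong to one interval, and $3(d+1)/t\geq2k$.
This contradicts Claim~\ref{claim: chains}.
\end{proof}

Each window $U(S,T(S))$ contains at least $M$ members of $\cF$ and meets fewer than $M$ of the other such windows.
We can therefore choose distinct sets $\phi(S)\in U(S,T(S))\cap\cF$ one at a time.

Let $S\subsetneq S'$. If $T(S)$ and $T(S')$ belong to different intervals, then $\phi(S)\subseteq\phi(S')$, since the intervals are stacked.
Otherwise, $T(S)=(i,j)$ and $T(S')=(i,j')$ with $j<j'$.
Times increase strictly along a maximal chain from $S$ to $S'$, so $|S'\setminus S|<t$.
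Identify $\cB_i$ with $2^{[m]}$ and let $y\in\phi(S)$.
If $y\in K_i$, then $(z_i)_y<u_j<u_{j'}$, so $y\in\phi(S')$.
If $y\notin K_i$, then $G^i_y(S)\leq u_j+3\tau$, and \eqref{eq:lip} gives $G^i_y(S')\leq u_j+4\tau<u_{j'}-3\tau$. Again $y\in\phi(S')$.
Thus $\phi$ is a copy of $Q_d$ in $\cF$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with the lower bound. Let $b=\lfloor d/2\rfloor$, and let $s_i=\lfloor\log_2(d-2i)\rfloor$ for $0\leq i<b$.
For large $n$, split the layers from $\lfloor n/2\rfloor$ upwards into consecutive {\it bands} numbered $0,\ldots,b-1$, where band $i$ consists of $s_i+1$ layers, say $\ell_i-s_i,\ldots,\ell_i$.
For each band $i$, assign independent uniformly random vectors of $\mathbb F_2^{\ell_i}$ to the elements of $[n]$.
Let $\cF$ consist of the sets that lie in a band and are independent with respect to the vectors of that band.

Suppose that $\phi$ is a copy of $Q_d$ in $\cF$.
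We show by induction that, for each $i\leq b$, there is a set $S$ with $|S|\leq2i$ such that $\phi(S)$ lies in a band numbered at least $i$.
For $i=0$, take $S=\emptyset$.
Let $S$ be such a set for some $i<b$. We may assume that $\phi(S)$ lies in band $i$, since otherwise $S$ also works for $i+1$.
Suppose that $\phi(S\cup\{x,x'\})$ lies in band $i$ for all distinct $x,x'\notin S$.
Then Lemma~\ref{lemma: poles} applies to $A=\phi(S)$ and the poles $\phi(S\cup\{x\})$, $x\notin S$.
It gives $d-2i<2^{s_i}$, which is false.
Hence some $\phi(S\cup\{x,x'\})$ lies in a later band, completing the induction.
There is no band numbered $b$ or higher, so $\cF$ is $Q_d$-free for every choice of the vectors.

A set of size $\ell_i-a$ in band $i$ is independent with probability $\prod_{j=a+1}^{\ell_i}(1-2^{-j})\geq1-2^{-a}$.
Summing over $0\leq a\leq s_i$ gives at least $s_i-1\geq\log_2(b-i)-1$.
Since $d$ is fixed, each layer used has $(1-o(1))\binom{n}{\lfloor n/2\rfloor}$ sets.
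Choosing the vectors so that $|\cF|$ is at least its expectation, we obtain
\[
\pi^-(Q_d)\geq\log_2(b!)-b=\tfrac12\,d\log_2d-O(d).
\]

For the upper bound, let $\cF\subseteq2^{[n]}$ be $Q_d$-free.
We may assume that $n\geq m$, as otherwise $\lambda(\cF)\leq m$.
Let $C_0\subset\dots\subset C_n$ be a uniformly random maximal chain, and let $\delta_s$ be the weight of $\cF\cap[C_s,C_{s+m}]$ for $0\leq s\leq n-m$.
If $f_a$ is the proportion of the $a$th layer that lies in $\cF$, then by symmetry $\E\delta_s=\sum_{a=0}^mw_af_{s+a}$. Here $(w_a)$ is a probability distribution that does not depend on $s$.
For each $a$, we have $\sum_{s}f_{s+a}\geq\lambda(\cF)-m$.
So there are a chain and a residue class modulo $m+1$ for which the sum of $\delta_s$ over this class is at least $(\lambda(\cF)-m)/(m+1)$.
The corresponding intervals are stacked.
Call one of them {\it light} if $\delta_s<4/t$, and {\it heavy} otherwise.

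The light intervals have total weight less than $8(d+1)/t$.
If not, we can greedily form $d+1$ successive groups of them, each of total weight between $4/t$ and $8/t$.
A single set has weight at most $(2/3)^m$, so every group contains at least $(4/t)(3/2)^m\geq2^d$ members of $\cF$.
Mapping the layers of $Q_d$ injectively into the successive groups gives a copy of $Q_d$, a contradiction.

The heavy intervals also have total weight less than $8(d+1)/t$.
This follows from Proposition~\ref{prop: embed}, because $\delta_st-2\geq\delta_st/2$ for each of them.
Altogether,
\[
\lambda(\cF)\leq m+\frac{16(m+1)(d+1)}{t}=O\left(d^2\sqrt{\frac{\log\log d}{\log d}}\right).
\]
As $|\cF|\leq\lambda(\cF)\binom{n}{\lfloor n/2\rfloor}$, this bounds $\pi^+(Q_d)$.
Finally, $\lambda(2^{[N]})=N+1$, so in any colouring of $2^{[N]}$ in two colours, some colour class has Lubell mass at least $(N+1)/2$.
This gives the bound on $R^{\rm w}(Q_d,Q_d)$. \qed

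\section{Concluding remarks}

Theorem~\ref{main} rules out both linear and quadratic growth, but it does not determine the order of $\pi^\pm(Q_d)$, and the remaining gap is large.
The bound on the Lubell mass also shows that the weak Ramsey number of $Q_d$ for $k$ colours is $O(kd^2\sqrt{\log\log d/\log d})$.

A single band of our construction is enough to determine, up to a constant, the largest factor by which the conjecture of Bukh, Griggs and Lu fails for posets of a given size.

\begin{proposition}
As $s\to\infty$, the maximum of $\pi^-(P)/e(P)$ over all posets $P$ with at most $s$ elements that are not antichains is $\Theta(\log s)$. The same holds with $\pi^+$ in place of $\pi^-$.
\end{proposition}

\begin{proof}
If a longest chain of $P$ has $h\geq2$ elements, then $e(P)\geq h-1$, so the upper bound follows from \eqref{eq:gmt}.
For the lower bound, let $r=\lfloor\sqrt s\rfloor\geq2$ and let $P$ consist of the subsets of $[r]$ of size at most two.
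Then $|P|\leq s$ and $e(P)=2$.
By Lemma~\ref{lemma: poles}, the independent sets in one band of $\lfloor\log_2r\rfloor+1$ layers form a $P$-free family.
The computation in the previous section gives $\pi^-(P)\geq\lfloor\log_2r\rfloor-1$.
\end{proof}

Our lower bound applies to induced copies as well, but the proof of the upper bound does not.
In an induced copy $\phi$ of $Q_d$, each $x\in[d]$ has a ground element that lies in $\phi(S)$ exactly when $x\in S$, whereas our maps rely on having no such elements.
The conjecture of Lu and Thompson for induced copies remains open.

\end{document}
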